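\documentclass[11pt]{amsart}

\usepackage{amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ho}{\mathscr{H}_2}
\newcommand{\Hc}{\overline{\mathscr{H}}_2}
\newcommand{\M}{\mathbf{M}_\varepsilon}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\dd}{\,\textnormal{d}}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Least Energy and Crossing Curves]{Hopf Differentials, Crossing Curves\\ and Least Dirichlet Energy}
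\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Iwaniec and Onninen on bounded doubly connected planar domains $\X$ and $\Y$, with $\X$ of finite modulus.
\begin{center}\textit{Among strong $\W^{1,2}$-limits of homeomorphisms of $\X$ onto $\Y$, the\\ minimizers of the Dirichlet energy are exactly the mappings\\ with Hopf differential analytic in $\X$ and real along $\partial\X$.}\end{center}
To compare two mappings $h$ and $H$, we average one algebraic inequality over the pairs of points at which they take nearly the same value. Neither mapping is inverted or smoothed, and no existence or regularity theory is needed. The case of equality yields uniqueness of the minimizer, with no assumption on $\partial \Y$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The traction free problem for the Dirichlet energy
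\[
\E[h]=\int_\X\abs{Dh}^2=\int_\X\big(\abs{h_x}^2+\abs{h_y}^2\big)
\]
asks for the least energy needed to deform one planar domain onto another when no boundary values are prescribed; see \cite{AIM, IKKO, IO} and the survey \cite{IMO}. In this paper $\X$ and $\Y$ are bounded doubly connected domains. The domain $\X$ is \emph{nondegenerate}, that is, neither of its boundary components is a point. Nothing further is assumed about $\Y$, which may have slits, a puncture, or a boundary of positive area.

Let $\Ho=\Ho(\X,\Y)$ consist of the orientation preserving homeomorphisms of $\X$ onto $\Y$ that have finite energy and take the outer boundary to the outer boundary. Minimizing sequences may lose injectivity in the limit, so one works in the closure $\Hc=\Hc(\X,\Y)$ of $\Ho$ in the norm of $\W^{1,2}(\X,\C)$.

\begin{definition}
We call $h\in\Hc$ \emph{energy-minimal} if $\E[h]\le\E[H]$ for all $H\in\Ho$, equivalently for all $H\in \Hc$.
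\end{definition}

Our purpose is to give an elementary proof of the criterion of Iwaniec and Onninen \cite[Theorem 1.4]{IO}.

\begin{theorem}[The criterion]\label{criterion}
Let $\X$ and $\Y$ be bounded doubly connected domains with $\X$ nondegenerate, and let $h\in\Hc(\X,\Y)$. Then $h$ is energy-minimal if and only if its Hopf differential $h_z\overline{h_{\bar z}}\dd z\otimes\textnormal{d}z$ is analytic in $\X$ and real along $\partial\X$.
\end{theorem}

The method also gives their uniqueness theorem, which is stated in \cite[Theorem 1.3]{IO} for Lipschitz targets.

\begin{theorem}[Uniqueness]\label{uniqueness}
For $\X$ and $\Y$ as above, any two energy-minimal mappings differ by a conformal automorphism of $\X$.
\end{theorem}

Necessity in Theorem \ref{criterion} is a classical computation. The difficulty lies in sufficiency, because $h$ may collapse a set of positive area into $\partial\Y$. The proof in \cite{IO} compares $h$ with a competitor $H$ through the composition $H^{-1}\circ h$, in the tradition of Reich and Strebel \cite{RS}. Related comparisons appear in \cite[\S10]{IKKO}, \cite[\S8]{Ka}, \cite{CIKO} and \cite{IOm}. To carry this out, \cite{IO} relies on the approximation of Sobolev homeomorphisms by diffeomorphisms \cite{IKO} and on the theorem that $h$ is a harmonic diffeomorphism on $h^{-1}(\Y)$ \cite[Theorem 1.12]{CIKO}. The two signs of the Hopf differential are then treated separately, one of them with the help of the existence theorem of \cite{IKKO}.

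None of these results is used here. We integrate an algebraic inequality between $Dh(z)$ and $DH(\zeta)$ over the set
\[
\{(z,\zeta)\in\X\times\X\colon\ \abs{h(z)-H(\zeta)}<\varepsilon\}.
\]
The inequality has three terms. Two contain a Jacobian and are evaluated by a change of variables. The third counts crossings between the $h$-images of one family of trajectories and the $H$-images of the orthogonal family. It is bounded below for a simple reason:
\begin{center}\textit{A loop around the hole of $\Y$ meets every arc that joins\\ the two boundary components.}\end{center}
The same computation serves for both signs. The proof of Theorem \ref{criterion} is complete at the end of \S\ref{minimal}; the last section concerns only uniqueness.

The ingredients have predecessors. Doubling the variables is Kruzhkov's device from the theory of conservation laws \cite{Kr}. Counting the intersections of a curve with the translates of another belongs to integral geometry \cite{Sa}. The inequality \eqref{remainder} is of the kind used for round annuli in the method of free Lagrangians \cite{AIM}, \cite[\S6]{IMO}, with coefficients now supplied by $Dh$. Other debts are noted where they occur.

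\section{Notation and Preliminaries}

We write $\Y_I$ and $\Y_O$ for the bounded and the unbounded component of $\C\setminus\Y$, and $\abs{E}$ for the area of a set $E$. For $A,B\in\C$ we put $A\times B=\im(\overline AB)$, so that the Jacobian of $h$ is $J_h=h_x\times h_y$. Sobolev mappings are taken to be absolutely continuous on almost every coordinate line.

\subsection{The cylinder}
A conformal change of variables in $\X$ preserves the energy and the Hopf differential. It also preserves $\Hc$, since for uniformly bounded mappings $\mathscr L^2$-convergence is convergence in measure. Mapping $\X$ onto a round annulus and taking the logarithm, we assume from now on that
\[
\X=\{z=x+iy\colon\ 0<x<L,\ y\in\T\},\qquad \T=\R/2\pi\mathbb Z,
\]
where $x=0$ is the inner boundary. As in \cite{IO}, the boundary condition on the Hopf differential is read in such a smooth model. Thus the condition in Theorem \ref{criterion} says that
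\[
4h_z\overline{h_{\bar z}}=\abs{h_x}^2-\abs{h_y}^2-2i\langle h_x,h_y\rangle
\]
is analytic in $\X$, continuous on $\overline\X$ and real on $\partial\X$. By the maximum principle for its imaginary part, this is equivalent to
\begin{equation}\label{hopf}
\langle h_x,h_y\rangle=0,\qquad \abs{h_x}^2-\abs{h_y}^2=\textnormal{const}\qquad\text{a.e. in }\X.
\end{equation}

\subsection{Areas, arcs and loops}
We use two textbook facts. First, if $\Phi$ is a Lipschitz mapping between planar sets, then $\int_E\abs{J_\Phi}\ge\abs{\Phi(E)}$ for measurable $E$ \cite[\S3.3]{EG}. Second, an orientation preserving planar homeomorphism of class $\W^{1,2}$ has nonnegative Jacobian and obeys the change of variables formula \cite[\S3.3]{AIMb}. The next lemma records what passes to the closure; for part (a) compare \cite[Corollary 3.9]{IKKO}.

\begin{lemma}\label{basic}
Every $h\in\Hc$ has the following properties.
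\begin{enumerate}
\item[(a)] $J_h\ge0$ a.e., and $\int_\X\phi(h)J_h=\int_\Y\phi$ for all Borel functions $\phi\ge0$ on $\C$. In particular, $J_h=0$ a.e. outside $h^{-1}(\Y)$.
\item[(b)] For a.e. $y$, the \emph{arc} $h(\cdot,y)$ is absolutely continuous on $[0,L]$, starts in $\Y_I$ and ends in $\Y_O$.
\item[(c)] For a.e. $x$, the \emph{loop} $h(x,\cdot)$ is absolutely continuous. Its winding number about a point not on it is $1$ if the point is in $\Y_I$, and $0$ if the point is in $\Y_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
All this holds for members of $\Ho$. Choose $g_j\in\Ho$ with $\sum_j\|g_j-h\|_{\W^{1,2}}^2<\infty$. Then $g_j\to h$ a.e. and $J_{g_j}\to J_h$ in $\mathscr L^1$. This gives (a) for bounded continuous $\phi$, and hence for Borel $\phi$, as both sides are integrals of $\phi$ against finite measures. By Fubini's theorem, on almost every segment $y=\textnormal{const}$ and almost every circle $x=\textnormal{const}$ the convergence holds in $\W^{1,2}$, so it is uniform there. This gives (b) and (c).
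\end{proof}

\section{Inner Variation and Hopf Differentials}\label{inner}

The ``only if'' part of Theorem \ref{criterion} is standard, see \cite[Lemma 1.2.5]{Jo}. On the cylinder it takes a few lines.

\begin{proposition}\label{necessity}
Every energy-minimal mapping satisfies \eqref{hopf}.
\end{proposition}

\begin{proof}
Put $P=\abs{h_x}^2-\abs{h_y}^2$ and $Q=2\langle h_x,h_y\rangle$. Let $(u,v)$ be a smooth vector field on $\overline\X$ with $u=0$ on $\partial\X$, and let $\Psi_\lambda$ be its flow. Then $h\circ\Psi_\lambda^{-1}\in\Hc$, so
\[
\E[h\circ\Psi_\lambda^{-1}]=\int_\X\abs{Dh\,(D\Psi_\lambda)^{-1}}^2\det D\Psi_\lambda
\]
is smallest at $\lambda=0$. Differentiation gives
\[
\int_\X P\,(u_x-v_y)+Q\,(u_y+v_x)=0.
\]
By linearity $u$ and $v$ may be complex. For $\mu\in\frac\pi L\mathbb Z$ and $n\in\mathbb Z$, the fields $(e^{iny}\sin\mu x,\,0)$ and $(0,\,e^{iny}\cos\mu x)$ yield
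\[
\mu\widehat P+in\widehat Q=0=in\widehat P+\mu\widehat Q,
\]
where $\widehat P=\int_\X Pe^{iny}\cos\mu x$ and $\widehat Q=\int_\X Qe^{iny}\sin\mu x$. The determinant of this system is $\mu^2+n^2$. Hence all sine coefficients of $Q$, and all cosine coefficients of $P$ but the constant one, vanish. Thus $Q=0$ and $P$ is constant.
\end{proof}

Now suppose that $h\in\Hc$ satisfies \eqref{hopf}. Rename the coordinates $x,y$ as $s,t$, in the order which makes $s$ the direction of least stretch:
\begin{equation}\label{st}
\abs{h_t}^2-\abs{h_s}^2=k\ge0,\qquad J_h=\abs{h_s}\abs{h_t},\qquad k\text{ a constant}.
\end{equation}
Since $\abs{h_s}^2\le J_h$, Lemma \ref{basic}(a) shows that $h_s=0$ a.e. outside $h^{-1}(\Y)$. Moreover,
\begin{equation}\label{energy}
\E[h]=2\int_\X\abs{h_s}^2+k\abs\X.
\end{equation}

\section{Crossing Curves}

In this section $h\in\Hc$ satisfies \eqref{hopf}, with $k>0$ in \eqref{st}. The first lemma is a simple relative of \cite[Proposition 5.1]{CIKO}.

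\begin{lemma}\label{miss}
Suppose that $s=y$, and let $w\in\C$. Then almost every loop $h(x,\cdot)$ misses $w$.
\end{lemma}

\begin{proof}
Here $\sqrt k\,\abs{h_y}\le J_h$, so by Lemma \ref{basic}(a)
\[
\sqrt k\int_{\{h\ne w\}}\frac{\abs{h_y}}{\abs{h-w}}\le\int_\Y\frac{\textnormal{d}\xi}{\abs{\xi-w}}<\infty.
\]
Thus on almost every circle $\log\abs{h-w}$ has finite variation along the intervals where $h\neq w$, and cannot tend to $-\infty$ at their ends. The corresponding loop either misses $w$ or is identically $w$. The latter happens only for a null set of $x$, because $Dh=0$ a.e. on $\{h=w\}$, whereas $\abs{Dh}^2\ge k$.
\end{proof}

Fix a competitor $H\in\Ho$. For an integrable function $F$ on $\X\times\X$ we set
\[
\M[F]=\frac1{\pi\varepsilon^2}\iint_{\abs{h(z)-H(\zeta)}<\varepsilon}F(z,\zeta)\dd z\dd\zeta ,
\]
where $\textnormal{d}z$ and $\textnormal{d}\zeta$ are area elements.

\begin{lemma}[Crossing Lemma]\label{crossing}
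We have
\[
\liminf_{\varepsilon\to0}\M\big[\,\abs{h_s(z)\times H_t(\zeta)}\,\big]\ge\abs\X .
\]
\end{lemma}

\begin{proof}
Let $(s,t)$ be the coordinates of $z$ and $(s',t')$ those of $\zeta$. Freeze $s'$ and $t$, and consider the curves
\[
\alpha(s)=h(s,t),\qquad\beta(t')=H(s',t').
\]
One of them is an arc and the other is a loop. For a.e. $s'$ and a.e. $t$, the loop misses both endpoints of the arc. Indeed, if the loop is $\beta$, it lies in $\Y$; if it is $\alpha$, apply Lemma \ref{miss} to the endpoints of $\beta$.

By Lemma \ref{basic}, the loop has different winding numbers about the two endpoints. This persists when $\beta$ is replaced by $\beta+w$ with $\abs w$ small, so $\alpha$ meets $\beta+w$. In other words, the range of the mapping $(s,t')\mapsto\alpha(s)-\beta(t')$ contains a disk centered at $0$. The area formula gives
\[
\iint_{\abs{\alpha(s)-\beta(t')}<\varepsilon}\abs{\dot\alpha(s)\times\dot\beta(t')}\dd s\dd t'\ge\pi\varepsilon^2
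\]
for all sufficiently small $\varepsilon$. (Parametrizing both curves by arc length makes the mapping Lipschitz and leaves the integral unchanged.) The frozen pair $(s',t)$ ranges over a copy of $\X$. Integrate over it and use Fatou's lemma.
\end{proof}

\section{Minimality, Proof of Theorem \ref{criterion}}\label{minimal}

Let $h\in\Hc$ satisfy \eqref{hopf} and let $H\in\Ho$. In view of Proposition \ref{necessity}, it remains to show that $\E[h]\le\E[H]$. If $k=0$, then
\[
\E[h]=2\int_\X J_h=2\abs\Y=2\int_\X J_H\le\E[H].
\]
So let $k>0$, and define
\[
\Rem(z,\zeta)=\big(\abs{DH(\zeta)}^2+k\big)J_h(z)-2\abs{h_s(z)}^2J_H(\zeta)-2k\abs{h_s(z)\times H_t(\zeta)}.
\]
Abbreviate $a=\abs{h_s(z)}$, $b=\abs{h_t(z)}$, $p=\abs{H_s(\zeta)}$, $q=\abs{H_t(\zeta)}$. Then $J_h=ab$, $b^2=a^2+k$, $J_H\le pq$ and $\abs{h_s\times H_t}\le aq$. Therefore
\begin{equation}\label{remainder}
\begin{split}
\Rem&\ge(p^2+q^2+k)\,ab-2a^2pq-2kaq\\
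&=\frac ab\,\big[(bp-aq)^2+k(q-b)^2\big]\ge0.
\end{split}
\end{equation}

We apply $\M$ to the three terms of $\Rem$. In the first, integrate with respect to $z$ first. By Lemma \ref{basic}(a), the integral of $J_h$ over the preimage of a disk of radius $\varepsilon$ is at most $\pi\varepsilon^2$. Hence
\[
\M\big[\big(\abs{DH(\zeta)}^2+k\big)J_h(z)\big]\le\E[H]+k\abs\X.
\]
In the second, integrate with respect to $\zeta$ first:
\[
\M\big[\abs{h_s(z)}^2J_H(\zeta)\big]=\int_\X\abs{h_s(z)}^2\,\frac{\abs{\Y\cap B(h(z),\varepsilon)}}{\pi\varepsilon^2}\dd z\ \longrightarrow\ \int_\X\abs{h_s}^2 ,
\]
by dominated convergence, since $\Y$ is open and $h_s=0$ a.e. outside $h^{-1}(\Y)$. The third term is covered by the Crossing Lemma. Together with \eqref{energy}, these give
\begin{equation}\label{main}
0\le\limsup_{\varepsilon\to0}\M[\Rem]\le\E[H]-2\int_\X\abs{h_s}^2-k\abs\X=\E[H]-\E[h].
\end{equation}
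Theorem \ref{criterion} is proved. \qed

\begin{remark}\label{wider}
Neither the injectivity of $H$ nor the sign of $J_H$ was used. The inequality \eqref{main} holds for every continuous $H\colon\X\to\Y$ of finite energy that has the properties (b) and (c) of Lemma \ref{basic} and satisfies $\int_{H^{-1}(B)}J_H=\abs{\Y\cap B}$ for all disks $B$.
\end{remark}

\section{Uniqueness, Proof of Theorem \ref{uniqueness}}

For $h\in\Hc$ we write $\G_h=h^{-1}(\Y)$. The two lemmas below are known, see \cite[\S3]{IKKO} and \cite[Theorem 1.12]{CIKO}. We include proofs; the second lemma now follows quickly from Remark \ref{wider}.

\subsection{The preimage of the target}

\begin{lemma}\label{topology}
Let $g_j\in\Ho$ converge to $h$ in $\W^{1,2}$. Then $g_j\to h$ locally uniformly, $\G_h$ is a domain, and $h(\G_h)=\Y$.
\end{lemma}

\begin{proof}
We use the Courant--Lebesgue argument. Given $z_\circ\in\overline\X$, a small $\delta>0$ and $j$, the Cauchy--Schwarz inequality in polar coordinates provides $r\in(\delta,\sqrt\delta)$ such that the curve $g_j(\X\cap\partial B(z_\circ,r))$ has length at most $C(\log 1/\delta)^{-1/2}$. Here $C$ depends only on $\sup_j\E[g_j]$. If $\overline{B}(z_\circ,r)\subset\X$, this curve encloses $g_j(B(z_\circ,r))$. Hence the $g_j$ are locally equicontinuous and converge locally uniformly.

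Let $K\subset\Y$ be a continuum separating $\Y_I$ from $\Y_O$. If $z_\circ\in\partial\X$, the short curve ends on $\partial\Y$, so it misses $K$ once $\delta$ is small. The connected set $g_j^{-1}(K)$ separates the two ends of $\X$ and cannot lie in $B(z_\circ,r)$; it is therefore disjoint from this disk. Thus all the sets $g_j^{-1}(K)$ lie in one compact subset of $\X$.

Given $w\in\Y$ and $z_1,z_2\in\G_h$, choose $K$ with $w$, $h(z_1)$, $h(z_2)$ in its interior. A subsequence of $g_j^{-1}(K)$ converges in the Hausdorff metric to a continuum in $\G_h$ that contains $z_1$, $z_2$ and a preimage of $w$.
\end{proof}

\begin{lemma}[Partial harmonicity]\label{harmonic}
If $h\in\Hc$ satisfies \eqref{hopf} with $k>0$, then $h$ is a harmonic diffeomorphism of $\G_h$ onto $\Y$.
\end{lemma}

\begin{proof}
Let $g_j$ be as above and $\psi\in\mathscr C_0^\infty(\G_h,\C)$. For all small real $\lambda$ and large $j$, the mapping $H=g_j+\lambda\psi$ takes $\X$ into $\Y$, equals $g_j$ near $\partial\X$, and is homotopic to $g_j$ in $\Y$. So it has the properties (b) and (c). By Stokes' theorem, $\int_\X\phi(H)J_H=\int_\X\phi(g_j)J_{g_j}=\int_\Y\phi$ for smooth $\phi$, and hence for bounded Borel $\phi$. Remark \ref{wider} gives $\E[g_j+\lambda\psi]\ge\E[h]$, and in the limit $\E[h+\lambda\psi]\ge\E[h]$. Thus $h$ is harmonic in $\G_h$.

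Now $h_z$ and $\overline{h_{\bar z}}$ are analytic in the domain $\G_h$, and their product is a nonzero constant. We have $\abs{\overline{h_{\bar z}}/h_z}\le1$, and equality cannot hold identically because $\int_{\G_h}J_h=\abs\Y$. By the maximum principle, $J_h>0$ in $\G_h$. If this local diffeomorphism were not injective, it would cover some disk twice, contrary to Lemma \ref{basic}(a).
\end{proof}

\subsection{The case of equality}
Let $h$ and $H$ be energy-minimal. If the least energy is $2\abs\Y$, then both are analytic. As nonconstant locally uniform limits of homeomorphisms onto $\Y$, they are injective and take values in $\Y$, by the argument principle. So both map $\X$ conformally onto $\Y$, and we are done.

Otherwise both satisfy \eqref{hopf} with nonzero constants, and $f=h^{-1}\circ H$ is a diffeomorphism of $\G_H$ onto $\G_h$. Let $s,t,k$ refer to $h$. Choose $H_j\in\Ho$ converging to $H$ in $\W^{1,2}$, with $DH_j\to DH$ a.e., and let $\Rem_j$ and $\Rem$ be formed with $H_j$ and $H$, respectively. In \eqref{main} for $H_j$, restrict $z$ to $\G_h$, substitute $w=h(z)$ and use Fatou's lemma. With $f_j=h^{-1}\circ H_j$ we obtain
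\[
\int_\X\frac{\Rem_j(f_j(\zeta),\zeta)}{J_h(f_j(\zeta))}\dd\zeta\le\E[H_j]-\E[h]\longrightarrow0.
\]
Since $f_j\to f$ on $\G_H$, Fatou's lemma again shows that $\Rem(f(\zeta),\zeta)=0$ a.e. in $\G_H$. Here $a>0$, so equality in \eqref{remainder} forces $q=b$, $p=a$, $J_H=pq$ and $H_t\perp h_s$. This means that $DH(\zeta)=\pm Dh(f(\zeta))$, that is, $Df=\pm I$. As $\G_H$ is connected, $f(\zeta)=\pm\zeta+\tau$ for a constant $\tau$.

The sign is plus. Indeed, take a loop in $\Y$ that winds once about $\Y_I$. Its preimages under $h$ and $H$ both go once around the cylinder in the positive direction, because $h$ and $H$ are locally uniform limits of members of $\Ho$. After rotating the variable of $H$, we may assume that $\tau$ is real. Thus
\begin{equation}\label{shift}
\G_h=\G_H+\tau,\qquad H(\zeta)=h(\zeta+\tau)\quad\text{for }\zeta\in\G_H.
\end{equation}
In particular, $H$ satisfies \eqref{st} with the same $s,t,k$.

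\subsection{The shift is zero}
Extend $h_s$ and $H_s$ by zero to $\R\times\T$. They vanish a.e. outside $\G_h$ and $\G_H$, respectively, so \eqref{shift} gives
\begin{equation}\label{shifts}
H_s(\zeta)=h_s(\zeta+\tau)\qquad\text{a.e. in }\R\times\T.
\end{equation}
Almost every $s$-line of $\X$ meets $\G_H$. For otherwise $H$ would be constant on the $s$-lines of a set of positive measure. But almost every arc of $H$ joins $\Y_I$ to $\Y_O$, and if $s=y$, then almost every loop winds about a fixed point of $\Y_I$, by Lemma \ref{miss}.

It therefore suffices to show that $\tau=0$. Then $H-h$ is constant on almost every $s$-line and vanishes at one of its points, so $H=h$.

\smallskip
{\bf Case 1.} Let $s=y$. The set $\G_H$ meets almost every circle of $\X$, and $\G_H+\tau\subset\X$. Hence $\tau=0$.

\smallskip
{\bf Case 2.} Let $s=x$. Extend $h$ and $H$ to $\R\times\T$ so that they do not depend on $x$ for $x\le0$ and for $x\ge L$. By \eqref{shift} and \eqref{shifts}, $H(\zeta)=h(\zeta+\tau)$ along almost every line $y=\textnormal{const}$. Consequently $h$ and $H$ have the same trace on $\partial\X$, and $\int_\X J_{H-h}=0$.

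We finish with the observation from \cite[\S9.1]{IO} that this Jacobian is nonnegative. Evaluating $a,b,p,q$ now at one and the same point, we have
\[
J_{H-h}=J_H+J_h-H_x\times h_y-h_x\times H_y\ge(p-a)(q-b).
\]
Since $q^2-p^2=b^2-a^2$, the right hand side is positive unless $p=a$. Therefore $p=a$ a.e., and \eqref{shifts} yields $\abs{h_x(\zeta+\tau)}=\abs{h_x(\zeta)}$ a.e. in $\R\times\T$. The function $\abs{h_x}$ is nonzero and has bounded support, so $\tau=0$. \qed

\begin{thebibliography}{99}

\bibitem{AIMb}
K. Astala, T. Iwaniec, and G. Martin, \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, Princeton, NJ, 2009.

\bibitem{AIM}
K. Astala, T. Iwaniec, and G. Martin, \textit{Deformations of annuli with smallest mean distortion}, Arch. Ration. Mech. Anal. {\bf 195} (2010), 899--921.

\bibitem{CIKO}
J. Cristina, T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{The Hopf-Laplace equation: harmonicity and regularity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 13} (2014), 1145--1187; arXiv:1011.5934.

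\bibitem{EG}
L. C. Evans and R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, Boca Raton, FL, 1992.

\bibitem{IKKO}
T. Iwaniec, N.-T. Koh, L. V. Kovalev, and J. Onninen, \textit{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. {\bf 186} (2011), 667--707; arXiv:1008.0652.

\bibitem{IKO}
T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. {\bf 201} (2011), 1047--1067.

\bibitem{IMO}
T. Iwaniec, G. Martin, and J. Onninen, \textit{Energy-minimal principles in geometric function theory}, arXiv:2107.09792.

\bibitem{IO}
T. Iwaniec and J. Onninen, \textit{Mappings of least Dirichlet energy and their Hopf differentials}, Arch. Ration. Mech. Anal. {\bf 209} (2013), 401--453. Numbering follows arXiv:1202.1017.

\bibitem{IOm}
T. Iwaniec and J. Onninen, \textit{Monotone Hopf-harmonics}, Arch. Ration. Mech. Anal. {\bf 237} (2020), 743--777; arXiv:1812.02811.

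\bibitem{Jo}
J. Jost, \textit{Two-dimensional geometric variational problems}, John Wiley \& Sons, Chichester, 1991.

\bibitem{Ka}
D. Kalaj, \textit{Energy-minimal diffeomorphisms between doubly connected Riemann surfaces}, arXiv:1108.0773.

\bibitem{Kr}
S. N. Kruzhkov, \textit{First order quasilinear equations in several independent variables}, Math. USSR-Sb. {\bf 10} (1970), 217--243.

\bibitem{RS}
E. Reich and K. Strebel, \textit{Extremal quasiconformal mappings with given boundary values}, Contributions to analysis, Academic Press, New York, 1974, 375--391.

\bibitem{Sa}
L. A. Santal\'o, \textit{Integral geometry and geometric probability}, Addison-Wesley, Reading, MA, 1976.

\end{thebibliography}

\end{document}
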